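\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsfonts,amssymb,amsmath,amsthm,hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Ed}{\mathcal{E}^{\prime[\mathfrak{M}]}}
\newcommand{\dx}{\,{\rm d}x}
\newcommand{\dy}{\,{\rm d}y}
\newcommand{\dxi}{\,{\rm d}\xi}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\bv}{\operatorname{bv}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Quasianalytic functionals as boundary values]{A short proof of the representation of quasianalytic functionals by harmonic functions}
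\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Debrouwere and Vindas that represents quasianalytic functionals as boundary values of harmonic functions. The proof covers the same weight matrices, both the Beurling and the Roumieu case, and all the topological assertions. The existence of boundary values is reduced to a lemma on functions of one real variable, which is proved by telescoping Taylor polynomials. Neither almost harmonic extensions nor the theory of analytic functionals is needed.
\end{abstract}
\maketitle

\section{Introduction}

An analytic functional carried by a compact set $K\subset\R^d$ is the jump across $\R^d$ of its Poisson transform, a harmonic function on $\R^{d+1}\setminus K$ \cite[Section 9.1]{Hormander}. Smaller spaces of functionals correspond to growth restrictions on this function. Komatsu \cite{Komatsu} established such a correspondence for non-quasianalytic ultradistributions. Debrouwere and Vindas \cite[Theorem 4.6]{DV} obtained it for classes $\cE^{[\fM]}$ given by a weight matrix $\fM$, quasianalytic or not, in the form of an exact sequence
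$$
0\longrightarrow \cH_-(V)\longrightarrow \cH^{[\fM]}_-(V\setminus K)\xrightarrow{\ \bv\ }\Ed(K)\longrightarrow 0
$$
that is split by the Poisson transform. From it they deduced, for these classes, H\"ormander's support theorem \cite{Hormander85}. See \cite{VV} for related results on the sphere.

The purpose of this article is to give a simpler proof of their theorem, which is Theorem \ref{main} below. The difficult point is the existence of the boundary values. In \cite{DV} each test function is extended to an almost harmonic function by inserting a cut-off in every term of the Cauchy--Kovalevski series. One must then estimate the three series that make up the Laplacian of the extension and prove that the extension is $C^2$ across $\R^d$ \cite[Proposition 3.3]{DV}. After that, Green's theorem applies. This method descends from the almost analytic extensions of \cite{Dynkin,Petzsche,PV}, and it is also used in \cite{DK} for hypoelliptic operators and non-quasianalytic classes. The remaining part of the proof in \cite{DV} relies on the harmonic representation of analytic functionals, the Mittag-Leffler theorem for harmonic functions, and the density of the entire functions in $\cE^{[\fM]}(\Omega)$.

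We need none of these four ingredients. Given a harmonic function $F$, a test function $\varphi$, and one ordinary cut-off $\chi$, we consider the scalar function
$$
g(y)=2\int F(x,y)\chi(x)\varphi(x)\dx,\qquad y>0 .
$$
Laplace's equation turns derivatives of $g$ into $x$-derivatives of $F$, and integration by parts moves these onto $\varphi$ (Lemma \ref{parts}). The resulting bounds force $g$ to have a limit at $0$ (Lemma \ref{taylor}). The same integration by parts shows that the Poisson transform is a right inverse of $\bv$, and one convolution with the fundamental solution identifies the kernel of $\bv$.

Several of the ideas are borrowed. Estimating finitely many derivatives of $g$ is a classical way to obtain distributional boundary values (cf.\ \cite[Section 7.2]{BER}). The rule by which the degree of a Taylor polynomial is made to grow as $y\to0^+$ is that of Dyn'kin \cite{Dynkin}, and it also underlies \cite{Petzsche,DV}. Our observation is that this rule can be applied to $g$ instead of $\varphi$, so that no extension has to be constructed. The device of differentiating a cut-off only once comes from H\"ormander's density argument \cite[Proposition 3.2]{Hormander85}, of which Lemma \ref{approx} is a variant. The growth estimate for the Poisson transform is the one from \cite[Proposition 4.5]{DV}; we include its proof. Statements of \cite{DV} are numbered as in the arXiv version.

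Our notation follows \cite{DV}. We write $z=(x,y)\in\R^d\times\R$ and regard $\R^d$ as the hyperplane $y=0$. The words odd, even, and symmetric refer to the reflection $y\mapsto-y$. The harmonic functions on an open set $V$ form the space $\cH(V)$, and the odd ones form $\cH_-(V)$. By $\Theta\Subset\Omega$ we mean that $\Theta$ is open and has compact closure in $\Omega$, and $d_S$ is the distance to the set $S$. Monotonicity is understood in the weak sense. The letter $C$ denotes constants whose value may change from line to line.

\section{Ultradifferentiable classes and spaces of harmonic functions}

\subsection{Weight matrices}
A \emph{weight sequence} is a positive sequence $M=(M_p)_{p\in\N}$ with $M_0=1$ whose quotients $m_p=M_p/M_{p-1}$ increase to infinity. It satisfies
\begin{equation}\label{super}
M_pM_q\le M_{p+q},\qquad\text{in particular}\qquad M_p\le M_{p+1}/M_1 .
\end{equation}
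Put $m_p^*=m_p/p$. A \emph{weight matrix} \cite{RS} is a non-empty family $\fM$ of weight sequences that is totally ordered by the pointwise order.

Square brackets stand for either round brackets (the Beurling case) or curly brackets (the Roumieu case). Where the two cases differ, the Roumieu version is given in parentheses. \emph{Throughout the article, $\fM$ is a weight matrix satisfying the three hypotheses of} \cite[Theorem 4.6]{DV}:
\begin{itemize}
\item[{$[\fM.1]^*_{\rm w}$}] For each $N\in\fM$ there is $M\in\fM$ (for each $M\in\fM$ there is $N\in\fM$) such that $m_q^*\le Cn_p^*$ for some $C$ and all $1\le q\le p$.
\item[{$[\fM.2]'$}] For each $N\in\fM$ there is $M\in\fM$ (for each $M\in\fM$ there is $N\in\fM$) such that $M_{p+1}\le CH^pN_p$ for some $C,H$ and all $p$.
\item[$(NA)$] For all $M\in\fM$ and $\varepsilon>0$ there is $C$ such that $p!\le C\varepsilon^pM_p$ for all $p$.
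\end{itemize}
For $M\in\fM$ and $h>0$, the function
$$
w_{M,h}(t):=\sup_{p\in\N}\frac{p!}{(ht)^pM_p},\qquad t>0,
$$
is finite, decreasing, and at least $1$. In \cite{DV} it is written $e^{\omega_{M^*}(1/(ht))}$. Condition $[\fM.1]^*_{\rm w}$ is used only in the next lemma.

\begin{lemma}\label{weights}
For each $N\in\fM$ there are $M\in\fM$ and $H>0$ (for each $M\in\fM$ there are $N\in\fM$ and $H>0$) with the following property. For all $k,r>0$ there are $C>0$ and positive numbers $r=t_0\ge t_1\ge\cdots$ tending to $0$ such that
\begin{equation}\label{w-est}
M_{p+2}\,w_{N,k}(y)\le C\,p!\Big(\frac{H}{ky}\Big)^p,\qquad t_{p+1}\le y\le t_p,\quad p\in\N .
\end{equation}
\end{lemma}

\begin{proof}
Starting from $N$ (from $M$), the hypotheses provide $M,Q,N\in\fM$ with $M_{p+2}\le CH_0^pQ_p$ and $q_p^*\le H_1n_j^*$ for $1\le p\le j$. Let $\lambda_p=\inf_{j\ge p}n_j^*$, $L_p=\lambda_1\cdots\lambda_p$, $L_0=1$, and $H=H_0H_1$. Since $q_p^*/H_1\le\lambda_p\le n_p^*$, we have
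$$
M_{p+2}\le CH^pp!L_p,\qquad p!L_p\le N_p .
$$
The sequence $(\lambda_p)$ is increasing, and it is unbounded by $(NA)$. Put $t_p=\min\{r,1/(k\lambda_p)\}$ for $p\ge1$. If $t_p<r$ and $t_{p+1}\le y\le t_p$, then $ky\lambda_j\le1$ for $j\le p$ and $ky\lambda_j\ge1$ for $j>p$. Hence
$$
w_{N,k}(y)\le\sup_{j\in\N}\frac1{(ky)^jL_j}=\frac1{(ky)^pL_p},
$$
which gives \eqref{w-est}. The finitely many $p$ with $t_p=r$ are covered by enlarging $C$.
\end{proof}

\subsection{Test functions and functionals}
For $\Theta\subseteq\R^d$ open, $\cB^{M,h}(\Theta)$ is the Banach space of smooth functions with finite norm
$$
\|\varphi\|_{\cB^{M,h}(\Theta)}:=\sup_{\alpha\in\N^d}\sup_{x\in\Theta}\frac{|\partial^\alpha\varphi(x)|}{h^{|\alpha|}M_{|\alpha|}} .
$$
The projective (inductive) limit of these spaces over $M\in\fM$ and $h>0$ is denoted by $\cB^{[\fM]}(\Theta)$. For $\Omega\subseteq\R^d$ open and $K\subset\R^d$ compact, we put
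$$
\cE^{[\fM]}(\Omega):=\varprojlim_{\Theta\Subset\Omega}\cB^{[\fM]}(\Theta),\qquad
\Ed(K):=\varprojlim_{\Omega\supset K}\Ed(\Omega),
$$
where $\Ed(\Omega)$ is the strong dual of $\cE^{[\fM]}(\Omega)$.

\begin{remark}\label{standard}
We recall three standard facts. Limits over $\fM$ may be taken along sequences, because $M\mapsto\sum_p2^{-p}\arctan M_p$ embeds the ordered set $\fM$ in $\R$.

$(a)$ If a net is bounded in $\cB^{M,h}(\Theta)$ and each of its derivatives converges uniformly, then it converges in $\cB^{M,2h}(\Theta)$. Indeed, the derivatives of order greater than $p$ contribute $O(2^{-p})$ to the latter norm.

$(b)$ By $(a)$ and the Arzel\`a--Ascoli theorem, the Fr\'echet space $\cE^{(\fM)}(\Omega)$ is Montel, hence reflexive. The strong dual of a reflexive Fr\'echet space is bornological \cite[IV.6.6]{Schaefer}, and its bounded sets are equicontinuous.

$(c)$ A bounded set $B\subset\cB^{\{\fM\}}(\Theta)$ is contained and bounded in some $\cB^{M,h}(\Theta)$. Otherwise, take an increasing cofinal sequence $(M^j)_{j\ge1}$ in $\fM$. There are then $\alpha_j$ and $x_j$ such that $\sigma_j(\varphi)=|\partial^{\alpha_j}\varphi(x_j)|/(j^{|\alpha_j|}M^j_{|\alpha_j|})$ exceeds $j$ somewhere on $B$. The seminorm $\sup_j\sigma_j$ is continuous on every $\cB^{M,h}(\Theta)$ but unbounded on $B$, a contradiction.
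\end{remark}

\subsection{Harmonic functions}
Let $K\subset\R^d$ be compact and let $V\subseteq\R^{d+1}$ be a symmetric open neighborhood of $K$. Exhaust $V$ by symmetric sets $V_n\Subset V_{n+1}$. Take compact sets $K_n\subset V_n\cap\R^d$ with $K_{n+1}\subset\operatorname{int}K_n$ and $\bigcap_nK_n=K$, interiors being taken in $\R^d$. Let $\cH^{N,k}_{\infty,-}(V_n\setminus K_n)$ be the Banach space of all $F\in\cH_-(V_n\setminus K_n)$ with finite norm
$$
\|F\|_{N,k}:=\sup_{z\in V_n\setminus K_n}\frac{|F(z)|}{w_{N,k}(d_{K_n}(z))}.
$$
Let $\cH^{[\fM]}_{\infty,-}(V_n\setminus K_n)$ be the inductive (projective) limit of these spaces over $N\in\fM$ and $k>0$, and set
$$
\cH^{[\fM]}_-(V\setminus K):=\varprojlim_{n}\cH^{[\fM]}_{\infty,-}(V_n\setminus K_n).
$$
The space $\cH^{[\fM]}_{0,-}(\R^{d+1}\setminus K)$ is defined in the same way, except that every $V_n$ is replaced by $\R^{d+1}$ and the functions must vanish at infinity. Restriction maps it continuously into $\cH^{[\fM]}_-(V\setminus K)$.

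We shall use the Cauchy estimates \cite[Theorem 2.10]{GT}: if $U$ is harmonic on the ball $B(z,\delta)\subset\R^{d+1}$, then
\begin{equation}\label{cauchy}
|\partial^\beta U(z)|\le\Big(\frac{e(d+1)}{\delta}\Big)^{|\beta|}|\beta|!\sup_{B(z,\delta)}|U|,\qquad\beta\in\N^{d+1}.
\end{equation}
Let $E$ be the usual radial fundamental solution of $\Delta$ on $\R^{d+1}$, and let $P(z)=\partial_yE(z)=y/(c_{d+1}|z|^{d+1})$, where $c_{d+1}$ is the area of the unit sphere. The functions $2P(\,\cdot\,,y)$, $y>0$, are positive, have integral $1$, and form an approximate identity on $\R^d$. By \eqref{cauchy} with $\delta=|z|/2$, there is $A>0$ such that
\begin{equation}\label{P-der}
|\partial^\beta P(z)|\le CA^{|\beta|}|\beta|!\,|z|^{-|\beta|-d},\qquad\beta\in\N^{d+1},\ z\ne0 .
\end{equation}
Write $P_z(\xi)=P(x-\xi,y)$. For $\Theta\Subset\R^d$, $M\in\fM$, and $h>0$, it follows that
\begin{equation}\label{P-norm}
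\|P_z\|_{\cB^{M,h}(\Theta)}\le C\delta^{-d}w_{M,h/A}(\delta),\qquad 0<\delta\le d_\Theta(z).
\end{equation}
Likewise, every $z$-derivative of $P_z$ is locally bounded in this norm for $z\notin\overline\Theta$. By Taylor's formula, $z\mapsto P_z$ is therefore a smooth map from $\R^{d+1}\setminus\overline\Theta$ into each $\cB^{M,h}(\Theta)$.

\section{Taylor polynomials and cut-off functions}

If all derivatives of a function on $(0,1]$ are $O(y^{-n})$ for one fixed $n$, then Taylor's formula of degree $n$ shows that the function has a limit at $0$. The following lemma allows faster growth by raising the degree on the way to $0$. It takes the place of the almost harmonic extensions.

\begin{lemma}\label{taylor}
Let $1\ge t_0\ge t_1\ge\cdots$ be positive numbers tending to $0$. Suppose that $g\in C^\infty((0,t_0])$ satisfies
$$
|g^{(p)}(y)|+|g^{(p+1)}(y)|\le\frac{B\,p!}{(2y)^p},\qquad t_{p+1}\le y\le t_p,\quad p\in\N .
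$$
Then $\lim_{s\to0^+}g(s)$ exists and has modulus at most $4B$.
\end{lemma}

\begin{proof}
Fix $0<s<t_0$ and let $n$ be the largest index with $t_n>s$. Put $T_{-1}=0$ and
$$
T_p(y)=\sum_{j=0}^pg^{(j)}(y)\frac{(s-y)^j}{j!},\qquad\text{so that}\qquad T_p'(y)=g^{(p+1)}(y)\frac{(s-y)^p}{p!}.
$$
Since $g(s)=T_n(s)$, telescoping gives
\begin{align*}
g(s)&=\sum_{p=0}^n\big(T_p(\max\{s,t_{p+1}\})-T_{p-1}(t_p)\big)\\
&=\sum_{p=0}^n\bigg(g^{(p)}(t_p)\frac{(s-t_p)^p}{p!}-\int_{\max\{s,t_{p+1}\}}^{t_p}g^{(p+1)}(y)\frac{(s-y)^p}{p!}\dy\bigg).
\end{align*}
As $|s-y|\le y$ for $y\ge s$, the $p$th term has modulus at most $2^{1-p}B$. For $s<t_{p+1}$ this term is a polynomial in $s$, so it has a limit as $s\to0^+$. The lemma follows by dominated convergence.
\end{proof}

A quasianalytic class contains no cut-off functions. An ordinary cut-off will do instead, because it needs to be differentiated only once.

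\begin{lemma}\label{parts}
Let $\Theta\subseteq\R^d$ be open, $\chi\in\cD(\Theta)$, $M\in\fM$, and $h,R>0$. There is $C>0$ with the following property. If $\|\varphi\|_{\cB^{M,h}(\Theta)}\le1$, and if $u\in C^\infty(\Theta)$ satisfies $|\partial^\beta u|\le BR^{|\beta|}|\beta|!$ on $\supp\nabla\chi$ for all $\beta\in\N^d$, then
$$
\bigg|\int\chi\varphi\,\partial^\alpha u\dx-(-1)^{|\alpha|}\int\chi u\,\partial^\alpha\varphi\dx\bigg|\le CBh^{|\alpha|}M_{|\alpha|},\qquad\alpha\in\N^d .
$$
\end{lemma}

\begin{proof}
Let $p=|\alpha|$. Move the derivatives from $u$ to $\varphi$ one at a time, and set aside each term in which a derivative falls on $\chi$. The difference on the left is then a sum of $p$ terms
$$
\pm\int\partial_j\chi\;\partial^\beta u\;\partial^\gamma\varphi\dx,\qquad|\beta|=q,\quad|\gamma|=p-1-q,
$$
one for each $q=0,\dots,p-1$. By $(NA)$, $R^qq!\le C(h/2)^qM_q$. In view of \eqref{super}, the $q$th term has modulus at most
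$$
CB\,2^{-q}h^{p-1}M_qM_{p-1-q}\le CB\,2^{-q}h^pM_p .
$$
Summing over $q$ gives the result.
\end{proof}

\begin{lemma}\label{approx}
Let $\Theta'\Subset\Theta$ and let $\chi\in\cD(\Theta)$ be equal to $1$ near $\overline{\Theta'}$. For $\varphi\in\cB^{M,h}(\Theta)$, with $M\in\fM$ and $h>0$, set
$$
\varphi_y(\xi)=2\int P(x-\xi,y)\chi(x)\varphi(x)\dx,\qquad y>0 .
$$
Then $\varphi_y\to\varphi$ in $\cB^{M,2h}(\Theta')$ as $y\to0^+$.
\end{lemma}

\begin{proof}
For $\xi\in\Theta'$ and $x\in\supp\nabla\chi$, the distance $|x-\xi|$ is bounded below and $\partial_x^\beta P(x-\xi,0)=0$. By \eqref{P-der} and the mean value theorem in $y$, Lemma \ref{parts} applies to $u=2P(\,\cdot-\xi,y)$ with $B=Cy$ and a fixed $R$. Thus, uniformly in $\alpha$ and $\xi\in\Theta'$,
$$
\partial^\alpha\varphi_y(\xi)=2\int P(x-\xi,y)\chi(x)\partial^\alpha\varphi(x)\dx+O\big(yh^{|\alpha|}M_{|\alpha|}\big).
$$
The first term on the right is $O(h^{|\alpha|}M_{|\alpha|})$, and for each $\alpha$ it tends to $\partial^\alpha\varphi(\xi)$ uniformly on $\Theta'$. Now apply Remark \ref{standard}$(a)$.
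\end{proof}

\section{Boundary values of harmonic functions}

\subsection{The representation of $\Ed(K)$}
Fix a compact set $K\subset\R^d$ and a symmetric open neighborhood $V\subseteq\R^{d+1}$ of $K$. Let $F\in\cH^{[\fM]}_-(V\setminus K)$. For an open set $\Omega\subseteq\R^d$ containing $K$ and $\varphi\in\cE^{[\fM]}(\Omega)$, we define
\begin{equation}\label{bv-def}
\langle\bv(F),\varphi\rangle:=\lim_{y\to0^+}\int\big(F(x,y)-F(x,-y)\big)\chi(x)\varphi(x)\dx,
\end{equation}
where $\chi\in\cD(\Omega\cap V)$ is equal to $1$ near $K$. Since $F$ is odd, $F(\,\cdot\,,y)\to0$ locally uniformly on $(V\cap\R^d)\setminus K$. Hence the choice of $\chi$ does not matter, and the definitions for different $\Omega$ are compatible.

\begin{proposition}\label{existence}
The limit \eqref{bv-def} exists and defines a continuous linear map $\bv:\cH^{[\fM]}_-(V\setminus K)\to\Ed(K)$.
\end{proposition}

\begin{proof}
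Fix $\Omega$ and $\chi$. Choose $\Theta\Subset\Omega\cap V$ containing $\supp\chi$. Then choose $0<r\le1$ and $n$ such that $\overline\Theta\times[0,2r]\subset V_n$ and $K_n\cap\supp\nabla\chi=\emptyset$. Let $M,N,H$ be as in Lemma \ref{weights}, and let $h,k>0$ be related by $k=2\sqrt d\,Hh$. Take $F\in\cH^{N,k}_{\infty,-}(V_n\setminus K_n)$ and $\varphi\in\cB^{M,h}(\Theta)$, both of norm at most $1$. The integral in \eqref{bv-def} is
$$
g(y)=2\int F(x,y)\chi(x)\varphi(x)\dx,\qquad0<y\le2r .
$$
The constants below do not depend on $F$, $\varphi$, $p$, or $y$.

Since $d_{K_n}(x,y)\ge y$, we have $|F(x,y)|\le w_{N,k}(y)$. On the compact subset $\supp\nabla\chi\times[0,2r]$ of $V_n\setminus K_n$, the estimate \eqref{cauchy} gives $|\partial^\beta F|\le CR^{|\beta|}|\beta|!$ for some $R$. For even $p$ we have $\partial_y^pF=(-\Delta_x)^{p/2}F$, and $\Delta_x^{p/2}$ is a sum of $d^{p/2}$ derivatives of order $p$. Lemma \ref{parts} with $u=F(\,\cdot\,,y)$ therefore yields
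$$
|g^{(p)}(y)|\le C(\sqrt d\,h)^pM_p\,w_{N,k}(y),\qquad p\text{ even},\quad0<y\le2r .
$$
For the odd orders we apply to the even derivatives of $g$ the inequality
$$
|\psi'(y)|\le\frac2r\sup_{[y,y+r]}|\psi|+\frac r2\sup_{[y,y+r]}|\psi''|,
$$
which follows from Taylor's formula. Using \eqref{super} and the fact that $w_{N,k}$ is decreasing, we obtain
$$
|g^{(p)}(y)|+|g^{(p+1)}(y)|\le C(\sqrt d\,h)^pM_{p+2}\,w_{N,k}(y),\qquad p\in\N,\quad0<y\le r .
$$
By \eqref{w-est} and the relation between $h$ and $k$, the right-hand side is at most $Cp!/(2y)^p$ on $[t_{p+1},t_p]$. Lemma \ref{taylor} shows that $g(0^+)$ exists and that $|g(0^+)|\le C$. For $F$ and $\varphi$ of arbitrary norm, this means that
\begin{equation}\label{bilinear}
|g(0^+)|\le C\,\|F\|_{N,k}\,\|\varphi\|_{\cB^{M,h}(\Theta)} .
\end{equation}

In the Beurling case the pair $(N,k)$ may be prescribed. By \eqref{bilinear}, the unit ball of every $\cH^{N,k}_{\infty,-}(V_n\setminus K_n)$ is mapped to an equicontinuous set of functionals on $\cE^{(\fM)}(\Omega)$. In the Roumieu case the pair $(M,h)$ may be prescribed. By \eqref{bilinear}, the limit is a continuous functional on $\cE^{\{\fM\}}(\Omega)$, and by Remark \ref{standard}$(c)$ its supremum over a given bounded set is at most $C\|F\|_{N,k}$ for suitable $N$ and $k$. In both cases \eqref{bv-def} defines a continuous map $\cH^{[\fM]}_{\infty,-}(V_n\setminus K_n)\to\Ed(\Omega)$. As $\Omega$ was arbitrary, the proof is complete.
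\end{proof}

\begin{proposition}\label{kernel}
If $F\in\cH^{[\fM]}_-(V\setminus K)$ and $\bv(F)=0$, then $F$ extends to an element of $\cH_-(V)$.
\end{proposition}

\begin{proof}
Let $\rho\in\cD(V)$ be even and equal to $1$ near $K$, and put $\chi=\rho(\,\cdot\,,0)$. For small $t>0$ and $y\neq0$, set $F_t(x,y)=F(x,y+t\operatorname{sgn}y)$. The odd function $\rho F_t$ is smooth up to $y=0$ from either side. Its jump there is $f_t=2\chi F(\,\cdot\,,t)$, while its $y$-derivative is even and has no jump. Hence, as distributions,
\begin{equation}\label{jump}
\Delta(\rho F_t)=f_t(x)\otimes\delta'(y)+v_t,
\end{equation}
where $v_t$ is the function given by $2\nabla\rho\cdot\nabla F_t+F_t\Delta\rho$ for $y\ne0$. The $v_t$ are supported in the compact set $\supp\nabla\rho\subset V\setminus K$, and they converge uniformly to $v=2\nabla\rho\cdot\nabla F+F\Delta\rho$ as $t\to0^+$. Convolving \eqref{jump} with $E$ gives
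$$
(\rho F_t)(z)=\int f_t(\xi)P_z(\xi)\dxi+(E*v_t)(z),\qquad y\ne0 .
$$
As $t\to0^+$, the integral tends to $\langle\bv(F),P_z\rangle=0$. So $\rho F=E*v$ for $y\ne0$. Since $v$ vanishes near $K$, the function $E*v$ is harmonic there and provides the extension. The extension is odd by continuity.
\end{proof}

The \emph{Poisson transform} of $f\in\Ed(K)$ is the function $P[f](z):=\langle f,P_z\rangle$ on $\R^{d+1}\setminus K$.

\begin{proposition}\label{poisson}
The Poisson transform is a continuous linear map $\Ed(K)\to\cH^{[\fM]}_{0,-}(\R^{d+1}\setminus K)$, and $\bv(P[f])=f$ for all $f\in\Ed(K)$.
\end{proposition}

\begin{proof}
Because $z\mapsto P_z$ is smooth, $f$ commutes with differentiation in $z$ and with integration in $x$ over compact sets. In particular, $P[f]$ is harmonic. It is odd, and it vanishes at infinity by \eqref{P-norm}.

Fix $n$ and let $\Omega=\operatorname{int}K_n$. Suppose that $M,N\in\fM$ satisfy $N_{p+d}\le CH^pM_p$ for all $p$, and let $h=AHk$. For $\delta=d_{K_n}(z)>0$, the estimate \eqref{P-norm} gives
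\begin{equation}\label{P-growth}
\|P_z\|_{\cB^{M,h}(\Omega)}\le C\sup_{p\in\N}\frac{(p+d)!}{(k\delta)^{p+d}N_{p+d}}\le Cw_{N,k}(d_{K_n}(z)).
\end{equation}
In the Beurling case, $(\fM.2)'$ allows us to prescribe $(M,h)$. So for every equicontinuous set of functionals $f$ on $\cE^{(\fM)}(\Omega)$ there is a pair $(N,k)$ for which the norms $\|P[f]\|_{N,k}$, taken over $\R^{d+1}\setminus K_n$, are bounded. Continuity follows from Remark \ref{standard}$(b)$. In the Roumieu case, $\{\fM.2\}'$ allows us to prescribe $(N,k)$. By \eqref{P-growth}, the functions $P_z/w_{N,k}(d_{K_n}(z))$, $z\notin K_n$, form a bounded set in $\cE^{\{\fM\}}(\Omega)$. Hence $f\mapsto\|P[f]\|_{N,k}$ is a continuous seminorm, as required.

Now let $\Omega\supset K$ be any open set and let $\varphi\in\cE^{[\fM]}(\Omega)$. Choose $K\subset\Theta'\Subset\Theta\Subset\Omega\cap V$, and take $\chi$ and $\varphi_y$ as in Lemma \ref{approx}. That lemma shows that $\varphi_y\to\varphi$ in $\cE^{[\fM]}(\Theta')$. Consequently,
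\[
\langle\bv(P[f]),\varphi\rangle=\lim_{y\to0^+}2\int P[f](x,y)\chi(x)\varphi(x)\dx=\lim_{y\to0^+}\langle f,\varphi_y\rangle=\langle f,\varphi\rangle .\qedhere
\]
\end{proof}

Together, the three propositions give the theorem of Debrouwere and Vindas.

\begin{theorem}[{\cite[Theorem 4.6]{DV}}]\label{main}
Suppose that the weight matrix $\fM$ satisfies $[\fM.1]^*_{\rm w}$, $[\fM.2]'$, and $(NA)$, and that $K\subset\R^d$ is compact.
\begin{itemize}
\item[$(i)$] For every symmetric open neighborhood $V\subseteq\R^{d+1}$ of $K$, there is an exact sequence
$$
0\longrightarrow\cH_-(V)\longrightarrow\cH^{[\fM]}_-(V\setminus K)\xrightarrow{\ \bv\ }\Ed(K)\longrightarrow0 .
$$
The map $\bv$ is continuous, and $P[\,\cdot\,]:\Ed(K)\to\cH^{[\fM]}_-(V\setminus K)$ is a continuous linear right inverse of it.
\item[$(ii)$] The maps $\bv$ and $P[\,\cdot\,]$ are mutually inverse topological isomorphisms between $\cH^{[\fM]}_{0,-}(\R^{d+1}\setminus K)$ and $\Ed(K)$.
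\end{itemize}
\end{theorem}

\begin{proof}
In both parts, Propositions \ref{existence} and \ref{poisson} show that the two maps are continuous and that $\bv\circ P$ is the identity. It remains to determine the kernel of $\bv$.

$(i)$ An element of $\cH_-(V)$ is bounded on each $V_n$ and vanishes on $V\cap\R^d$. Its restriction to $V\setminus K$ therefore lies in $\cH^{[\fM]}_-(V\setminus K)$ and has boundary value $0$. Restriction is injective because $V\setminus K$ is dense in $V$, and its image is all of $\ker\bv$ by Proposition \ref{kernel}.

$(ii)$ If $\bv(F)=0$, then $F$ extends harmonically to $\R^{d+1}$ by Proposition \ref{kernel}. Since $F$ vanishes at infinity, the maximum principle gives $F=0$.
\end{proof}

\begin{remark}\label{conventions}
In \cite{DV}, both $\Ed(K)$ and $\bv$ are introduced by way of analytic functionals. We check that the definitions agree. The functions $\varphi_y$ of Lemma \ref{approx} belong to the space $\mathcal A(\R^d)$ of real analytic functions, so $\mathcal A(\R^d)$ is dense in every $\cE^{[\fM]}(\Omega)$. Thus the spaces $\Ed(\Omega)$ embed in $\mathcal A'(\R^d)$, and $\Ed(K)$ is their intersection over all $\Omega\supset K$, as in \cite{DV}.

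Next, \eqref{jump} holds for every $F\in\cH^{[\fM]}_-(V\setminus K)$. Apply both sides to $\Phi\in\cH(\R^{d+1})$, let $t\to0^+$, and integrate by parts once. The result is
$$
\langle\bv(F),\partial_y\Phi(\,\cdot\,,0)\rangle=\int v\Phi\dx\dy=-\int F\,\Delta(\rho\Phi)\dx\dy .
$$
The last integral is the same for all $\rho\in\cD(V)$ equal to $1$ near $K$, because $F$ is harmonic off $K$. This is the relation that defines $\bv(F)$ in \cite[Corollary 4.2]{DV}.
\end{remark}

\subsection{Application: Minimal carriers}
We finish by recalling how the support theorem \cite{Hormander85}, in the setting of \cite[Theorem 4.8]{DV}, follows. By Remark \ref{conventions}, we may regard each $\Ed(K)$ as a subspace of $\Ed(\R^d)$.

\begin{corollary}
Let $0\neq f\in\Ed(\R^d)$, and let $K$ be the set of points of $\R^d$ across which $P[f]$ has no harmonic continuation. Then $K$ is the smallest compact set such that $f\in\Ed(K)$.
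\end{corollary}

\begin{proof}
By the Hahn--Banach theorem, $f$ factors through some $\cB^{[\fM]}(\Theta)$ with $\Theta\Subset\R^d$. So $f\in\Ed(L)$ for some compact set $L$. For every such $L$, Proposition \ref{poisson} shows that the closed set $K$ is contained in $L$. It also shows that $|P[f](x,y)|\le Cw_{N,k}(|y|)$ for some (for all) $N\in\fM$ and $k>0$. The set $K$ is not empty, since otherwise $P[f]=0$ and so $f=0$.

Take $V=\R^{d+1}$. For $x\in K_n$ we have $d_{K_n}(x,y)=|y|$, and on the rest of $V_n$ the continuation of $P[f]$ is bounded. Hence this continuation belongs to $\cH^{[\fM]}_-(\R^{d+1}\setminus K)$, and $f=\bv(P[f])\in\Ed(K)$ by Proposition \ref{existence}.
\end{proof}

\end{document}
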